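\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hO}{\hat{\Omega}}
\newcommand{\hS}{\hat{\Sigma}}
\newcommand{\bM}{\bar{M}}
\newcommand{\dg}{^{\dagger}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Polite Water-filling Achieves the Capacity of Weakly Coupled MIMO B-MAC Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Liu, Xiang and Luo proved that polite water-filling is necessary for Pareto optimality in a Gaussian achievable region of a MIMO B-MAC network. That region is the capacity region for multiaccess channels (MAC) and broadcast channels (BC). We show that under explicit bounds on the cross gains, polite water-filling is also sufficient, and is optimal among all codes. For MIMO interference channels with any number of links and a sum power constraint, this determines the entire capacity region and shows that the forward and reverse links have the same one. For networks of interfering MIMO MACs and BCs, it determines the weighted sum capacity when the weights within each cell are distinct. For two symmetric single-antenna links with small cross power gain $a$ and total power $2P$, the entire region is obtained whenever $a^3P^2\le c<2$. The recent condition of Tan and Jafar, which concerns the sum rate, reaches the constant $1$. The conclusion fails above $e$, and the exact constant remains open.
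\end{abstract}
\begin{IEEEkeywords}
Water-filling, Duality, MIMO, Interference Channel, Capacity Region, Treating Interference as Noise
\end{IEEEkeywords}

\section{Introduction}
Polite water-filling describes the best Gaussian inputs of a MIMO interference network. It does not say whether some other code can do better. This paper proves that none can when the cells of the network are weakly coupled.

\subsection{System Setup}
A B-MAC network \cite{LLXL} is a one-hop Gaussian network in which a transmitter may serve several receivers and a receiver may listen to several transmitters. The achievable region studied in \cite{LLXL} rests on three restrictions: the inputs are circularly symmetric Gaussian, each interfering signal is either cancelled completely or treated as noise, and no signal is decoded at two receivers. We impose none of them. We assume instead that the nodes form cells, each a MAC or a BC, and we bound the gains between different cells.

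\subsection{Polite Water-filling and Duality}
The main theorem of \cite[Theorem 5]{LLXL} states that every Pareto optimal input of the achievable region is a water-filling over a channel whitened on both sides, by the interference of the forward links and by that of the reverse links. The forward and reverse achievable regions coincide \cite[Theorem 2]{LLXL}. Later work added rate constraints \cite{LLXL2}, and a minimax formulation with general linear constraints \cite{ChenYou}. These results concern Gaussian inputs, and in general they identify only stationary points.

\subsection{Optimality of Treating Interference as Noise}
Treating interference as noise achieves the sum capacity of the two-user Gaussian interference channel in the noisy-interference regime \cite{SKC,MK,AV}. There are sum-rate extensions to more users \cite{AV,SKC2} and to two MIMO users \cite{AV2,SP}, and an analogue for finite alphabets \cite{Qu}.

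The closest work to ours is that of Tan and Jafar \cite{TJ}. They replace the genie of the earlier converses by a path between two observations, and enlarge the two-user single-antenna regime. In the symmetric case at high signal-to-noise ratio (SNR), they raise the bound on $a^3P^2$ from $1/4$ to $1$. They mention integral tests \cite{Jafar} that enlarge their regime further; we have not seen that preprint and make no comparison with it.

For whole regions and for cellular networks, the general results we know hold to within a constant gap \cite{Geng,Joudeh}. Exact results cover particular small topologies, e.g., \cite{LiuErkip}. Some restriction on the gains is unavoidable, because even Gaussian Han--Kobayashi coding can be suboptimal \cite{Wyd}. This leaves the following questions.
\begin{itemize}
\item Beyond the MAC and BC, does polite water-filling reach the whole boundary of a capacity region? Does duality hold for that region?
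\item Does the optimality of dirty paper coding (DPC) and successive interference cancellation (SIC) survive when cells interfere?
\item How strong may the interference be?
\end{itemize}

\subsection{Contributions}
\begin{itemize}
\item \emph{A Test for Capacity:} Two matrix inequalities in the forward and reverse covariances certify that a polite water-filling input of an interference channel is optimal among all codes (Theorem \ref{thm:test}). The condition of \cite{TJ} is the case of two single-antenna links with equal weights.
\item \emph{Capacity Region and Duality:} For weakly coupled MIMO interference channels, the achievable region of \cite{LLXL} is the capacity region (Theorem \ref{thm:region}). With square invertible direct channels, the interference-to-noise ratio may grow as $\mathrm{SNR}^{1/3}$, and this exponent cannot be increased.
\item \emph{B-MAC Networks:} For weakly coupled MACs and BCs with distinct weights in each cell, polite water-filling is necessary and sufficient for a Gaussian input to achieve the weighted sum capacity (Theorem \ref{thm:cells}). Messages between cells, as in X networks, do not help.
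\item \emph{The Threshold:} A new entropy inequality doubles the high-SNR constant of \cite{TJ}, and does so for the whole region (Theorem \ref{thm:two}). We fall short of the exact constant, which lies between $2$ and $e$.
\end{itemize}
Section \ref{sec:model} gives the model, Section \ref{sec:theory} the theorems, and Section \ref{sec:converse} the converse technique. Section \ref{sec:end} concludes. The longer proofs are in the Appendix.

\section{System Model and Preliminaries}\label{sec:model}
Logarithms are natural. The norm $\|\cdot\|$ is spectral for channel and covariance matrices and Frobenius for signals. The symbol $\oplus$ forms block diagonal matrices, and $\nabla=\partial/\partial\bar y$.

\subsection{Definition of the Rate Regions}
In $n$ channel uses, transmitter $t$ sends a matrix $x_t$ with $n$ columns. Receiver $r$ observes
\[
y_r=\sum_t G_{r,t}x_t+z_r ,
\]
where $z_r$ has i.i.d. $\CN(0,1)$ entries. Link $l\in\{1,\dots,L\}$ carries a message $U_l$ from transmitter $T_l$ to receiver $R_l$. We put $H_{l,k}=G_{R_l,T_k}$. The messages are independent and uniform, and the encoders are deterministic. The \emph{capacity region} $\cC(P_T)$ is defined by vanishing average error probability under $\sum_t\E\|x_t\|^2\le nP_T$.

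The nodes are partitioned into \emph{cells}, and every link lies within a cell. A cell is either a MAC, with one receiver and one link per transmitter, or a BC, with one transmitter and one link per receiver. A cell with a single link is counted as a MAC. If all cells have one link, the network is an \emph{interference channel}. Let $h=\min_l\|H_{l,l}\|>0$. Let $\eps$ be the least number such that
\[
\sum_t G_{r,t}G_{r,t}\dg\preceq\eps^2I\quad\text{for all }r,\qquad
\sum_r G_{r,t}\dg G_{r,t}\preceq\eps^2I\quad\text{for all }t,
\]
where the sums run over pairs $r,t$ in different cells.

Given weights $w_l>0$, order the links of a MAC by increasing weight and those of a BC by decreasing weight. The coupling matrix has $\Phi_{l,k}=1$ if $k$ is in another cell or is later than $l$ in the same cell, and $\Phi_{l,k}=0$ otherwise. For input covariances $\Sigma_{1:L}$ put
\[
\Omega_l=I+\sum_k\Phi_{l,k}H_{l,k}\Sigma_kH_{l,k}\dg,\qquad
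K_l=\Omega_l+H_{l,l}\Sigma_lH_{l,l}\dg,\qquad
\cI_l=\log\frac{|K_l|}{|\Omega_l|}.
\]
The region $\cR_\Phi(P_T)$ of \cite{LLXL} consists of the rate vectors $\mathbf r\ge0$ with $r_l\le\cI_l$ for some input with $\sum_l\Tr\Sigma_l\le P_T$. It is achieved by SIC and DPC. The \emph{reverse network} exchanges transmitters and receivers and replaces every channel matrix by its conjugate transpose.

\subsection{Polite Water-filling}
\begin{defn}
For levels $\nu_l>0$, put
\begin{equation}\label{eq:dual}
\hS_l=\nu_l(\Omega_l^{-1}-K_l^{-1}),\quad
\hO_l=I+\sum_k\Phi_{k,l}H_{k,l}\dg\hS_kH_{k,l},\quad
\Theta_l=\hO_l-\nu_lH_{l,l}\dg K_l^{-1}H_{l,l}.
\end{equation}
An input of total power $P_T$ is a \emph{polite water-filling input} with these levels if $\Theta_l\succeq0$ and $\Theta_l\Sigma_l=0$ for all $l$.
\end{defn}
Equivalently, $\hO_l^{1/2}\Sigma_l\hO_l^{1/2}$ is the water-filling with level $\nu_l$ over $\Omega_l^{-1/2}H_{l,l}\hO_l^{-1/2}$. These are the KKT conditions for maximizing $\sum_lw_l\cI_l$, with $\nu_l=w_l/\mu$ and $\mu$ the multiplier of the power constraint \cite[Theorems 7 and 13]{LLXL}. At a maximizer $\mu>0$, because scaling all covariances up increases the objective at a positive rate. Hence every maximizer is a polite water-filling input with levels proportional to $w$.

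\begin{lem}\label{lem:pwf}
A polite water-filling input satisfies $\sum_l\Tr\hS_l=P_T$ and
\begin{equation}\label{eq:surface}
\nu_l\hO_l^{-1}=\Sigma_l+N_l,\qquad N_l=\big(H_{l,l}\dg\Omega_l^{-1}H_{l,l}+\Theta_l/\nu_l\big)^{-1}\succ0 .
\end{equation}
If the levels are proportional to $w$ and $\eps\le h$, then
\begin{equation}\label{eq:nubar}
\bar\nu:=\max_l\nu_l\le(1+\eps^2P_T)(P_T+h^{-2}).
\end{equation}
\end{lem}
The proof is given in Appendix \ref{app:pwf}. We also use the following standard facts.

\begin{fact}\label{fact}
Let $\gamma$ be the law $\CN(0,I)$, and let $y$ have law $P$ with finite second moments.
\begin{enumerate}
\item $\|\E y\|^2\le D(P\|\gamma)\le\E\|\nabla\log(dP/d\gamma)(y)\|^2$. The second bound, for a smooth positive density, is the logarithmic Sobolev inequality \cite{Gross}.
\item There is a coupling of $y$ with $g\sim\gamma$ such that $\E\|y-g\|^2\le D(P\|\gamma)$ \cite{Tal}.
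\item Let $g\sim\CN(0,\Omega I)$ and $g'\sim\CN(0,(\sigma-\Omega)I)$ be independent, with scalars $\sigma>\Omega>0$. If $\E f(g+g')=0$, then $\E\|\E[f(g+g')|g]\|^2\le(\Omega/\sigma)\E\|f(g+g')\|^2$. This follows from the Hermite expansion of $f$.
\item For $K,S\succ0$, we have $A\dg K^{-1}A\preceq S^{-1}$ if and only if $ASA\dg\preceq K$.
\end{enumerate}
\end{fact}

\section{Theory}\label{sec:theory}
We treat interference channels first, then networks with larger cells, and finally the threshold on the interference strength.

\subsection{Capacity of Interference Channels}
\begin{thm}\label{thm:test}
Consider a polite water-filling input of an interference channel. Suppose there are $\theta_1,\dots,\theta_L\in(0,1)$ such that
\begin{align}
\sum_{l\ne k}\frac{\nu_l}{1-\theta_l}H_{l,k}\dg K_l^{-1}H_{l,k}&\preceq I\quad\text{for all }k,\label{eq:C1}\\
\sum_{k\ne l}\frac{\nu_k}{\theta_k}H_{l,k}\hO_k^{-1}H_{l,k}\dg&\preceq\Omega_l\quad\text{for all }l.\label{eq:C2}
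\end{align}
Then $\sum_l\nu_lr_l\le\sum_l\nu_l\cI_l$ for all $\mathbf r\in\cC(P_T)$. If the inequalities (\ref{eq:C1}) are strict, no other choice of covariances with total power at most $P_T$ attains this value.
\end{thm}
The proof is given in Section \ref{sub:testproof}.

\begin{rem}
By a change of variables, the theorem extends to a constraint $\sum_k\Tr(W_k\Sigma_k)\le P_T$ with $W_k\succ0$. One replaces $I$ by $W_k$ in $\hO_k$ and in (\ref{eq:C1}). Taking the $W_k$ from Lagrange multipliers covers individual power constraints.

Consider two single-antenna links with unit direct gains, $a=|H_{1,2}|^2$, $b=|H_{2,1}|^2$ and $\nu_1=\nu_2=1$. Equality holds in (\ref{eq:C2}) for $\theta_1=bK_1/\Omega_2$ and $\theta_2=aK_2/\Omega_1$. Then (\ref{eq:C1}) becomes $b\Omega_1^2+a\Omega_2\le1$ and $a\Omega_2^2+b\Omega_1\le1$, which is the condition of \cite[Theorem 2]{TJ}.
\end{rem}

Under a sum power constraint, the test can be passed for all weights at once.

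\begin{thm}\label{thm:region}
Let a MIMO interference channel satisfy one of the following.
\begin{enumerate}
\item $\eps^2(P_T+h^{-2})\le1/3$.
\item Every $H_{l,l}$ is square with singular values at least $\sigma_{\min}$, and
\[
\eps^2(1+\eps^2P_T)(2+\eps^2P_T)<\sigma_{\min}^2 .
\]
\end{enumerate}
Then $\cC(P_T)=\cR_\Phi(P_T)$, and the reverse network has the same capacity region. Every polite water-filling input achieves a Pareto point of $\cC(P_T)$. For each $w>0$, exactly one such input has levels proportional to $w$.
\end{thm}
\begin{IEEEproof}
Take any polite water-filling input. In case 1, (\ref{eq:nubar}) gives $\eps^2\bar\nu\le4/9$. Since $K_l,\Omega_l,\hO_l\succeq I$, the choice $\theta_l=1/2$ satisfies (\ref{eq:C1}) and (\ref{eq:C2}) strictly.

In case 2, let $\omega=1+\eps^2P_T$ and $\theta_l=\omega/(1+\omega)$. By Lemma \ref{lem:pwf}, $\Omega_l,\hO_l\preceq\omega I$. Then $\Theta_l\succeq0$ gives $\nu_lK_l^{-1}\preceq(\omega/\sigma_{\min}^2)I$ and $N_l\preceq(\omega/\sigma_{\min}^2)I$. The first bound gives (\ref{eq:C1}) strictly. By the second bound and (\ref{eq:surface}), the left side of (\ref{eq:C2}) is at most
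\[
\Big(1+\frac1\omega\Big)\Big(\Omega_l-I+\frac{\eps^2\omega}{\sigma_{\min}^2}I\Big)
\preceq\Omega_l-I+\frac{\omega-1}{\omega}I+\frac1\omega I=\Omega_l .
\]

By Theorem \ref{thm:test}, for every $w>0$ the maxima of $w\cdot\mathbf r$ over $\cC$ and over $\cR_\Phi$ agree, and a unique input attains them. So $\cC$ is the convex hull of $\cR_\Phi$, and the maximizer over $\cC$ lies in $\cR_\Phi$.

To remove the convex hull, fix $\mathbf r\in\cC$ and $j>0$. Let $\mathbf s$ minimize $\sum_le^{-j(s_l-r_l)}$ over $\cC$. By first-order optimality, $\mathbf s$ maximizes a weighted sum with positive weights, so $\mathbf s\in\cR_\Phi$. The minimum is at most $L$, so $s_l\ge r_l-(\log L)/j$. Letting $j\to\infty$ gives $\mathbf r\in\cR_\Phi$.

Finally, both hypotheses are invariant under reversal, and the forward and reverse achievable regions are equal by \cite[Theorem 2]{LLXL}.
\end{IEEEproof}

\subsection{Capacity of B-MAC Networks}
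Let $\delta\in(0,1]$ be such that for any two links of the same cell, the smaller weight is at most $1-\delta$ times the larger. A \emph{cross link} is an additional link whose two ends lie in different cells.

\begin{thm}\label{thm:cells}
If
\begin{equation}\label{eq:weak}
7\eps^2(P_T+h^{-2})\le\delta^2,
\end{equation}
then
\[
\max_{\mathbf r\in\cC(P_T)}w\cdot\mathbf r=\max_{\mathbf r\in\cR_\Phi(P_T)}w\cdot\mathbf r .
\]
An input $\Sigma_{1:L}$ attains this value if and only if it is a polite water-filling input with levels proportional to $w$. The reverse network has the same weighted sum capacity. Adding cross links with weights at most $\max_lw_l$ does not increase it.
\end{thm}
The proof is given in Appendix \ref{app:cells}. The numbers of cells, links and antennas are arbitrary, the channel matrices may have any rank, and MACs and BCs may be mixed. For two single-antenna links in the noisy-interference regime, the uselessness of cross messages is known from \cite{HCJ}.

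\begin{rem}
When Algorithm PT or PP of \cite{LLXL} converges, its limit is a polite water-filling input with levels proportional to $w$. Under (\ref{eq:weak}), that limit therefore achieves capacity, whatever the initial point.
\end{rem}

\subsection{The Threshold at High SNR}
\begin{thm}\label{thm:two}
Consider two single-antenna links with unit direct gains, cross power gains $a$, and $P_T=2P$.
\begin{enumerate}
\item For every $c<2$ there is $a_0>0$ such that $\cC(2P)=\cR_\Phi(2P)$ whenever $a\le a_0$ and $a^3P^2\le c$. Moreover, the sum capacity under individual power constraints $P$ is then $2\log\big(1+P/(1+aP)\big)$.
\item If $a^3P^2=c>e$ and $a$ is small enough, both conclusions fail.
\end{enumerate}
\end{thm}
The second part is the known gain from time sharing, see \cite[Fig. 2]{TJ}. It shows that the order of growth allowed in case 2 of Theorem \ref{thm:region} is optimal. The first part rests on the following inequality. For a row $y$ of length $n$, write $D(y\|s)$ for $1/n$ times its divergence from $\CN(0,sI)$.

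\begin{lem}\label{lem:mid}
There is an absolute constant $C$ with the following property. Fix $\eta\in(0,1/4)$. Let $p,\Omega,\tau>0$ vary so that $\Omega/\tau$, $\tau/p$ and $(\Omega/\tau)\log(p/\tau)$ tend to zero. Then eventually, for all $n$ and all independent zero-mean rows $x,u$ with finite second moments,
\[
D(x+u\|p+\Omega)\ge\Big(1+(1-C\eta)\frac\tau p\Big)D(x+g_\tau\|p+\tau)-\Big(\frac12+C\eta\Big)\frac\Omega\tau D(u\|\Omega),
\]
where $g_\tau\sim\CN(0,\tau I)$ is independent of $x$.
\end{lem}
The path argument of \cite{TJ} leads to a coefficient $1$ in place of $1/2$. Lemma \ref{lem:mid} is proved in Appendix \ref{app:mid} and Theorem \ref{thm:two} in Appendix \ref{app:two}.

\section{The Converse Technique}\label{sec:converse}
The plan is to write the weighted rate loss of an arbitrary code as a signed sum of divergences from the Gaussian laws that polite water-filling induces. We then compare these divergences.

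\subsection{Divergence of Normalized Observations}
Let $x$ be a random matrix with $n$ columns and finite second moments. Fix a \emph{reference covariance} $\Sigma\succeq0$, which need not be the covariance of $x$. Call $\Lambda\succeq0$ \emph{admissible} if $\Sigma^{1/2}\Lambda\Sigma^{1/2}\prec I$. Write $\Lambda=A\dg A$ and $Z_A=I-A\Sigma A\dg\succ0$. Let
\[
v_A=Ax+z_A,\qquad m_A=\E\big[x-\Sigma A\dg Z_A^{-1}z_A\,\big|\,v_A\big],
\]
where $z_A$ is independent of $x$ and has i.i.d. $\CN(0,Z_A)$ columns. Define
\[
\cD(\Lambda)=\frac1nD(P_{v_A}\|\gamma),\qquad M(\Lambda)=\frac1n\E[m_Am_A\dg],\qquad\bM(\Lambda)=\int_0^1M(t\Lambda)\,dt .
\]
These do not depend on the choice of $A$, since two choices differ by zero rows and a unitary factor.

Normalized observations are used in \cite{TJ}, and $m_A$ is a matrix version of the F\"ollmer drift \cite{Lehec}. The next lemma extends their scalar properties.

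\begin{lem}\label{lem:calc}
If $\Lambda,\Delta\succeq0$ and $\Lambda+\Delta$ is admissible, then $M(\Lambda)\preceq M(\Lambda+\Delta)$ and
\begin{equation}\label{eq:sand}
\Tr(M(\Lambda)\Delta)\le\cD(\Lambda+\Delta)-\cD(\Lambda)\le\Tr(M(\Lambda+\Delta)\Delta).
\end{equation}
Consequently $\cD(\Lambda)=\Tr(\Lambda\bM(\Lambda))$. If $x$ consists of independent zero-mean blocks $x',x''$ and $\Sigma=\Sigma'\oplus\Sigma''$, then $M(\Lambda'\oplus\Lambda'')=M'(\Lambda')\oplus M''(\Lambda'')$, and $M''(0)=0$.
\end{lem}
\begin{IEEEproof}
Write $\Delta=B\dg B$ and stack $A$ over $B$ to form $F$, so that $v_F=(v_A,v_B)$. Gaussian regression gives
\[
\E[z_F|z_A]=Z_F\begin{bmatrix}I\\0\end{bmatrix}Z_A^{-1}z_A .
\]
Hence $m_A=\E[m_F|v_A]$, which proves that $M$ is monotone. The same formula gives $\E[v_B|v_A]=Bm_A$. Differentiating the density of $v_F$ gives
\[
\nabla\log\frac{dP_{v_F}}{d\gamma}=v_F-Z_F^{-1}\E[z_F|v_F]=Fm_F .
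\]
By the chain rule, the difference in (\ref{eq:sand}) is $\frac1n\E D(P_{v_B|v_A}\|\gamma)$. Fact \ref{fact}.1 now gives both bounds. Riemann sums of the monotone function $M(t\Lambda)$ give the formula for $\cD$. For a block diagonal $A$, the two blocks of $m_A$ are independent with mean zero, which gives the last claim.
\end{IEEEproof}

The second part of the next lemma is a matrix form of the path argument of Tan and Jafar \cite{TJ}.

\begin{lem}\label{lem:dec}
Let $x',x''$ be independent with mean zero, and let $\Sigma=\Sigma'\oplus\Sigma''$. Let $\Lambda=\left[\begin{smallmatrix}P&Q\\Q\dg&R\end{smallmatrix}\right]\succeq0$, and let $\Gamma$ be admissible for $x''$.
\begin{enumerate}
\item If $\Lambda\preceq P'\oplus\Gamma$ with $P'$ admissible, then
\[
\cD(\Lambda)\le\Tr(P\bM'(P'))+\Tr(R\bM''(\Gamma)).
\]
\item Suppose that for every $\beta>1$ there is an admissible $P_\beta$ with $\Lambda\preceq P_\beta\oplus\beta\Gamma$. Then for $0<\theta<1$,
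\[
\cD(\Lambda)\ge\Tr(P\bM'(\theta P))-\frac{\theta}{1-\theta}\Tr(R\bM''(\Gamma)).
\]
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Part 1 follows from $\bM(\Lambda)\preceq\bM'(P')\oplus\bM''(\Gamma)$. For part 2, put $s=\theta/(1-\theta)$ and $\Lambda_t=t\Lambda+(1-t)(\theta P\oplus0)$. Then
\[
\Lambda_1-\Lambda_0=\Delta-(0\oplus sR),\qquad
\Delta=\begin{bmatrix}(1-\theta)P&Q\\Q\dg&R/(1-\theta)\end{bmatrix}\succeq0,
\]
where $\Delta$ is congruent to $\Lambda$. For a step $\xi>0$ with $t+\xi\le1$,
\[
(1-t)\theta P\oplus0\preceq\Lambda_t\preceq\Lambda_t+\xi\Delta=\Lambda_{t+\xi}+\xi(0\oplus sR)\preceq P_\beta\oplus(t+\xi+s\xi)\beta\Gamma .
\]
The last matrix is admissible when $\beta-1$ and $\xi$ are small. Apply (\ref{eq:sand}) going up from $\Lambda_t$ to $\Lambda_t+\xi\Delta$, and again going down to $\Lambda_{t+\xi}$. With the rest of Lemma \ref{lem:calc}, this gives
\[
\frac{\cD(\Lambda_{t+\xi})-\cD(\Lambda_t)}{\xi}\ge(1-\theta)\Tr\big(PM'((1-t)\theta P)\big)-s\Tr\big(RM''((t+\xi+s\xi)\beta\Gamma)\big).
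\]
Sum over a uniform partition of $[0,1]$, let $\xi\to0$, and then let $\beta\to1$. Adding $\cD(\Lambda_0)=\theta\Tr(P\bM'(\theta P))$ gives the claim.
\end{IEEEproof}

Both lemmas may be applied conditionally on messages. In that case $\cD$ and $\bM$ denote averages over those messages.

\subsection{The Rate Loss of an Arbitrary Code}
Fix a polite water-filling input and a code. Subtracting means changes no mutual information and does not increase power, so assume $\E x_t=0$.

For a link $l$, let $U_{<l}$ be the messages of the earlier links of its cell, and let $U_{\le l}=(U_{<l},U_l)$. Let $\Sigma_{>l}$ be the sum of $\Sigma_k$ over the later links with the same transmitter, and let $\Sigma_{\ge l}=\Sigma_l+\Sigma_{>l}$. Let $x_l''$ stack the inputs of the other transmitters that interfere with $l$ according to $\Phi$, and let $B_l$ be the row of their channel matrices. The reference covariance $\Sigma''_l$ of $x''_l$ is block diagonal, and each block is the sum of $\Sigma_k$ over the links of that transmitter. Put $C_l=(\Theta_l/\nu_l)^{1/2}$ and
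\[
A_l=\begin{bmatrix}H_{l,l}&B_l\\C_l&0\end{bmatrix},\qquad
\Lambda_l^+=A_l\dg(K_l\oplus I)^{-1}A_l,\qquad
\Lambda_l^-=A_l\dg(\Omega_l\oplus I)^{-1}A_l .
\]
Define two divergences:
\begin{itemize}
\item $d_l^+=\cD(\Lambda_l^+)$ for the input $(x_{T_l}-\E[x_{T_l}|U_{<l}],\,x''_l)$ given $U_{<l}$, with reference $\Sigma_{\ge l}\oplus\Sigma_l''$;
\item $d_l^-=\cD(\Lambda_l^-)$ for the input $(x_{T_l}-\E[x_{T_l}|U_{\le l}],\,x''_l)$ given $U_{\le l}$, with reference $\Sigma_{>l}\oplus\Sigma_l''$.
\end{itemize}
Since $C_l\Sigma_l=0$,
\begin{equation}\label{eq:noise}
(K_l\oplus I)-A_l(\Sigma_{\ge l}\oplus\Sigma''_l)A_l\dg=(\Omega_l\oplus I)-A_l(\Sigma_{>l}\oplus\Sigma''_l)A_l\dg .
\end{equation}
So $\Lambda_l^+$ is admissible if $\Lambda_l^-$ is. The upper left block of $\Lambda_l^+$ is $\hO_l/\nu_l$.

Call $l$ \emph{simple} if it is the last link of its transmitter. All links of a MAC are simple. For a simple link, (\ref{eq:noise}) equals $I$, and $d_l^-=\cD(\Lambda_l^0)$ for the input $x_l''$ alone, where $\Lambda_l^0=B_l\dg\Omega_l^{-1}B_l$. By Fact \ref{fact}.4, for small $\xi>0$,
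\begin{equation}\label{eq:simple}
\Lambda_l^+\preceq\big((\Sigma_l+\xi I)^{-1}+\Theta_l/\nu_l\big)\oplus B_l\dg(\Omega_l-\xi H_{l,l}H_{l,l}\dg)^{-1}B_l .
\end{equation}
The first block is admissible because $\Theta_l\Sigma_l=0$. Hence, for a simple link, Lemma \ref{lem:dec}.2 applies to $\Lambda_l^+$ with any admissible $\Gamma\succeq\Lambda_l^0$.

\begin{lem}\label{lem:loss}
If every $\Lambda_l^-$ is admissible, then
\begin{equation}\label{eq:loss}
\frac1n\sum_l\nu_lI(U_l;y_{R_l}|U_{<l})\le\sum_l\nu_l\cI_l+\frac1n\sum_t\E\|x_t\|^2-P_T-\sum_l\nu_l(d_l^+-d_l^-).
\end{equation}
\end{lem}
\begin{IEEEproof}
We enhance each receiver, in the manner of \cite{WSS}. Let $\tilde y_l=(y_{R_l},\,C_lx_{T_l}+z'_l)$, where $(z_{R_l},z'_l)$ is Gaussian, independent of the messages, with column covariance (\ref{eq:noise}). This is possible because (\ref{eq:noise}) is positive definite with upper left block $I$.

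The increments $\E[x_{T_k}|U_{\le k}]-\E[x_{T_k}|U_{<k}]$ are uncorrelated, and those of one transmitter add up to its input. Let $S_k$ be the covariance of the $k$th increment, averaged over the $n$ columns. Then $\sum_k\Tr S_k=\frac1n\sum_t\E\|x_t\|^2$.

After its conditional mean is removed, $\tilde y_l$ has divergence $nd_l^+$ from $\CN(0,K_l\oplus I)^{\otimes n}$ given $U_{<l}$. Likewise it has divergence $nd_l^-$ from $\CN(0,\Omega_l\oplus I)^{\otimes n}$ given $U_{\le l}$. Writing each conditional entropy as a Gaussian cross entropy minus a divergence, we get
\begin{align*}
\frac{\nu_l}nI(U_l;\tilde y_l|U_{<l})={}&\nu_l(\cI_l-d_l^++d_l^-)+\Tr\big(\hO_l(S_l-\Sigma_l)\big)\\
&-\sum_k\Phi_{l,k}\Tr\big(H_{l,k}\dg\hS_lH_{l,k}(S_k-\Sigma_k)\big).
\end{align*}
Sum over $l$. By (\ref{eq:dual}), the traces add up to $\sum_k\Tr(S_k-\Sigma_k)$.
\end{IEEEproof}

By Fano's inequality, a polite water-filling input therefore achieves the weighted sum capacity if
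\begin{equation}\label{eq:goal}
\sum_l\nu_l(d_l^+-d_l^-)\ge0\qquad\text{for every code.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:test}}\label{sub:testproof}
All links are simple. Let $\Gamma_k=\theta_k\hO_k/\nu_k$, which is admissible for $x_{T_k}$ by (\ref{eq:surface}), and let $\bM_k=\bM(\Gamma_k)\succeq0$ for that input. By Fact \ref{fact}.4, condition (\ref{eq:C2}) says that $\Lambda_l^0\preceq\bigoplus_{k\ne l}\Gamma_k$. Lemmas \ref{lem:calc} and \ref{lem:dec}.2 give
\begin{align*}
\nu_ld_l^-&\le\sum_{k\ne l}\nu_l\Tr(H_{l,k}\dg\Omega_l^{-1}H_{l,k}\bM_k),\\
\nu_ld_l^+&\ge\Tr(\hO_l\bM_l)-\frac{\theta_l}{1-\theta_l}\sum_{k\ne l}\nu_l\Tr(H_{l,k}\dg K_l^{-1}H_{l,k}\bM_k).
\end{align*}
Subtract, sum over $l$, and insert the definition of $\hO_k$:
\[
\sum_l\nu_l(d_l^+-d_l^-)\ge\sum_k\Tr\Big[\Big(I-\sum_{l\ne k}\frac{\nu_l}{1-\theta_l}H_{l,k}\dg K_l^{-1}H_{l,k}\Big)\bM_k\Big].
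\]
By (\ref{eq:C1}) this is nonnegative, which proves (\ref{eq:goal}).

The same argument applies with $n=1$ and $U_k=x_{T_k}\sim\CN(0,\Sigma'_k)$. If $\Sigma'_{1:L}$ attains the optimal value and (\ref{eq:C1}) is strict, then every $\bM_k=0$, so $\cD(\Gamma_k)=0$. Since $\Gamma_k\succ0$, this forces $\Sigma'_k=\Sigma_k$.\hfill$\blacksquare$

\section{Conclusions and Future Work}\label{sec:end}
In weakly coupled networks, the polite water-filling structure and the duality of \cite{LLXL} are properties of capacity itself. The reverse link covariances make the second-moment terms in the rate loss cancel, and what remains is an inequality between divergences. Three problems are left open.
\begin{itemize}
\item \emph{The Exact Threshold:} One would like to replace $2$ by $e$ in Theorem \ref{thm:two}. The coefficient $1/e$ in place of $1/2$ in Lemma \ref{lem:mid} would suffice. We have neither proved nor disproved this.
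\item \emph{Equal Weights in a Cell:} Theorem \ref{thm:cells} needs $\delta>0$, so for larger cells it does not give the whole region. With equal weights and individual power constraints, time division within a cell is known to help even under weak interference \cite{Gher}.
\item \emph{Individual Power Constraints:} Theorem \ref{thm:test} gives boundary points under such constraints, but the results on the whole region use the sum power constraint.
\end{itemize}

\appendix
\subsection{Proof of Lemma \ref{lem:pwf}}\label{app:pwf}
Write $H=H_{l,l}$. From $\Theta_l\Sigma_l=0$,
\[
\Tr(\hO_l\Sigma_l)=\nu_l\Tr(I-K_l^{-1}\Omega_l)=\Tr(\Omega_l\hS_l).
\]
When summed over $l$, the interference terms on the two sides are the same. This leaves $\sum_l\Tr\hS_l=P_T$.

Let $J=H\dg\Omega_l^{-1}H$ and $J'=J+\Theta_l/\nu_l$. We have $H\dg K_l^{-1}H=J(I+\Sigma_lJ)^{-1}$ and $\Sigma_lJ=\Sigma_lJ'$. Therefore $(\hO_l/\nu_l)(I+\Sigma_lJ')=J'$. Both factors on the left are invertible, and (\ref{eq:surface}) follows.

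Now let $\nu_l=\bar\nu$ and $\omega=1+\eps^2P_T$. Choose unit vectors with $Hv=h_lu$, where $h_l=\|H\|\ge h\ge\eps$. From $\Theta_l\succeq0$,
\[
v\dg\hO_lv\ge h_l^2\bar\nu\,u\dg K_l^{-1}u=h_l^2\,u\dg(\bar\nu\Omega_l^{-1}-\hS_l)u .
\]
In a BC, $l$ is the first link, so $\hO_l\preceq\omega I$ and $K_l\preceq(1+h_l^2P_T)I$. The first expression then gives (\ref{eq:nubar}). In a MAC, $l$ is the last link, so $\Omega_l\preceq\omega I$ and $v\dg\hO_lv\le1+h_l^2(P_T-\Tr\hS_l)$. The second expression then gives (\ref{eq:nubar}).

\subsection{Proof of Theorem \ref{thm:cells}}\label{app:cells}
Fix a polite water-filling input with levels proportional to $w$. By (\ref{eq:nubar}) and (\ref{eq:weak}),
\[
\kappa:=\eps^2\bar\nu\le\frac87\cdot\frac{\delta^2}7\le\frac{\delta^2}6 .
\]
Within a cell we number the links $1,\dots,m$ in order. In a BC, for $l<m$, (\ref{eq:dual}) gives
\begin{equation}\label{eq:next}
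\hO_{l+1}=\hO_l+H_{l,l}\dg\hS_lH_{l,l}=\nu_lN_l^{-1}.
\end{equation}
By (\ref{eq:surface}), $\nu_l\hO_l^{-1}\succeq\Sigma_l+\nu_{l+1}\hO_{l+1}^{-1}$. Backward induction shows that $\nu_l\hO_l^{-1}\succ\Sigma_{\ge l}$. In a MAC this is immediate from (\ref{eq:surface}).

Let $\theta_l=1/2$ for the first link of each transmitter, and $\theta_l=1-\delta/2$ for the other links. Then $\Gamma_l=\theta_l\hO_l/\nu_l$ is admissible for $x_{T_l}-\E[x_{T_l}|U_{<l}]$ given $U_{<l}$, with reference $\Sigma_{\ge l}$. Let $\bM_l=\bM(\Gamma_l)$ for this input. For a transmitter $t$, write $\Gamma^t$ and $\bM^t$ for the matrices of its first link. Its input there is all of $x_t$, and $\Gamma^t\succeq I/(2\bar\nu)$.

For a receiver $r$, let $B$ be the row of channels from the transmitters outside its cell, and let $\Gamma=\bigoplus_t\Gamma^t$ over those transmitters. Put $e_r=\sum_t\Tr(G_{r,t}\dg G_{r,t}\bM^t)$, with the sum over the same set. Then
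\begin{equation}\label{eq:er}
B\dg B\preceq2\kappa\Gamma,\qquad\bar\nu\sum_re_r\le\kappa\sum_t\Tr\bM^t .
\end{equation}
The last link $m$ of any cell is simple and has $\Lambda_m^0\preceq B\dg B\preceq\Gamma$. Hence $d_m^-\le e_{R_m}$.

\emph{A MAC with receiver $r$.} For $l<m$ we have $\Omega_l=K_{l+1}$, so $\Lambda_l^0\preceq\Lambda_{l+1}^+$ and $d_l^-\le d_{l+1}^+$. With $\nu_0=0$, it follows that
\[
\sum_l\nu_l(d_l^+-d_l^-)\ge\sum_l(\nu_l-\nu_{l-1})d_l^+-\bar\nu e_r\ge\delta\sum_l\nu_ld_l^+-\bar\nu e_r .
\]
Apply Lemma \ref{lem:dec}.2 to $\Lambda_l^+$ with $\theta=1/2$ and with $\Lambda_l^0$ in the role of $\Gamma$. Since $B_l\dg K_l^{-1}B_l\preceq\Lambda_l^0$ and $\hO_l\succeq I$, it gives $\nu_l(d_l^++d_l^-)\ge\Tr\bM_l$. Summing, and using $\nu_l\le\nu_{l+1}$, we obtain $\sum_l\Tr\bM_l\le2\sum_l\nu_ld_l^++\bar\nu e_r$. Therefore
\begin{equation}\label{eq:mac}
\sum_l\nu_l(d_l^+-d_l^-)\ge\frac\delta2\sum_l\Tr\bM_l-\frac32\bar\nu e_r .
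\end{equation}

\emph{A BC with transmitter $t$.} Let $l<m$. By (\ref{eq:next}), the upper left block of $\Lambda_l^-$ is $\hO_{l+1}/\nu_l\preceq(1-\delta)\hO_{l+1}/\nu_{l+1}$. The lower right block is at most $B_l\dg B_l$. By the Cauchy--Schwarz inequality and (\ref{eq:er}),
\begin{equation}\label{eq:dom}
\Lambda_l^-\preceq\Big(1+\frac\delta2\Big)\frac{\hO_{l+1}}{\nu_l}\oplus\Big(1+\frac2\delta\Big)B_l\dg B_l\preceq\Gamma_{l+1}\oplus\Gamma .
\end{equation}
In particular $\Lambda_l^-$ is admissible. Lemma \ref{lem:dec}.1 gives
\[
\nu_ld_l^-\le\Tr(\hO_{l+1}\bM_{l+1})+\bar\nu e_{R_l}.
\]
By Fact \ref{fact}.4, (\ref{eq:dom}) means $A_l(\Gamma_{l+1}^{-1}\oplus\Gamma^{-1})A_l\dg\preceq\Omega_l\oplus I$. Adding $A_l(\Sigma_l\oplus0)A_l\dg$ to both sides yields
\[
\Lambda_l^+\preceq(\Gamma_{l+1}^{-1}+\Sigma_l)^{-1}\oplus\Gamma ,
\]
and the first block is admissible for $\Sigma_{\ge l}$. So Lemma \ref{lem:dec}.2 applies for $l<m$. By (\ref{eq:simple}) it also applies for $l=m$. In both cases,
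\[
\nu_ld_l^+\ge\Tr(\hO_l\bM_l)-(2/\delta-1)\bar\nu e_{R_l}.
\]
The traces telescope, leaving
\begin{equation}\label{eq:bc}
\sum_l\nu_l(d_l^+-d_l^-)\ge\Tr\bM^t-\frac2\delta\bar\nu\sum_le_{R_l}.
\end{equation}

\emph{The whole network.} Add (\ref{eq:mac}) and (\ref{eq:bc}) over all cells and use (\ref{eq:er}):
\begin{equation}\label{eq:margin}
\sum_l\nu_l(d_l^+-d_l^-)\ge\Big(\frac\delta2-\frac{2\kappa}\delta\Big)\sum_t\Tr\bM^t\ge\kappa\sum_t\Tr\bM^t .
\end{equation}
This proves (\ref{eq:goal}), so the input achieves the weighted sum capacity. Conversely, every maximizer over $\cR_\Phi$ is a polite water-filling input, and a maximizer exists. Reversal exchanges MACs and BCs, transposes $\Phi$ and preserves (\ref{eq:weak}). The claim on the reverse network thus follows from \cite[Theorem 2]{LLXL}.

\emph{Cross links.} Let $U^\times$ be the collection of all cross messages. Put $x_t^\times=\E[x_t|U^\times]$ and $P^\times=\frac1n\sum_t\E\|x_t^\times\|^2$. The $x_t^\times$ are independent with mean zero. Apply the argument above conditionally on $U^\times$ to the inputs $x_t-x_t^\times$, and average. By (\ref{eq:loss}) and (\ref{eq:margin}), the links within cells contribute at most
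\[
\sum_l\nu_l\cI_l-P^\times-\kappa\sum_t\Tr\bM^t+o(1)
\]
to the weighted sum.

Now reveal to receiver $r$ all messages sent from its own cell. What remains of its output is $u_r=z_r+\sum_tG_{r,t}x_t$, summed over the outside transmitters. Up to $o(1)$, the total rate of the cross links ending at $r$ is at most $\frac1nI(U^\times;u_r)$. This is at most $1/n$ times the conditional divergence of $u_r$, given $U^\times$, from its Gaussian reference law. That quantity is at most
\[
e_r+\frac1n\sum_t\E\|G_{r,t}x^\times_t\|^2 ,
\]
where the first term bounds the centered part and the second bounds the conditional mean. Multiplying by $\bar\nu$ and summing over $r$, the cross links contribute at most $\kappa\sum_t\Tr\bM^t+\kappa P^\times+o(1)$. Since $\kappa\le1$, the total does not exceed $\sum_l\nu_l\cI_l+o(1)$.

\subsection{Proof of Lemma \ref{lem:mid}}\label{app:mid}
We couple $u$ with a Gaussian by Talagrand's inequality, as Polyanskiy and Wu do in \cite{PW}. We then remove the difference in two halves by two different arguments, each costing a quarter of what a single step would cost.

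Let $y=x+u$, $K=p+\Omega$ and $D_y=D(y\|K)$. Assume $D_y$ and $D(u\|\Omega)$ are finite, since otherwise there is nothing to prove. By Fact \ref{fact}.2, write $u=g+v$, where $(g,v)$ is independent of $x$, $g\sim\CN(0,\Omega I)$, and
\[
\rho:=\frac1n\E\|v\|^2\le\Omega D(u\|\Omega).
\]
For $\alpha\in\{0,\frac12\}$ and $\sigma>\Omega$, let $y_{\alpha,\sigma}=x+g+\alpha v+g'$ with an independent $g'\sim\CN(0,(\sigma-\Omega)I)$. Let $\ell_{\alpha,\sigma}$ be its log-likelihood ratio with respect to $\CN(0,(p+\sigma)I)$. Evaluating at $y_{\alpha,\sigma}$, put
\[
F(\alpha,\sigma)=\tfrac1n\E\ell_{\alpha,\sigma},\qquad
J(\alpha,\sigma)=\tfrac1n\E\|\nabla\ell_{\alpha,\sigma}\|^2,\qquad
\chi(\alpha,\sigma)=\tfrac1n\operatorname{Re}\E\langle v,\nabla\ell_{\alpha,\sigma}\rangle .
\]
We drop the argument $\alpha$ when it is $0$. Lemma \ref{lem:calc} with $\Lambda=1/(p+\sigma)$ gives $J(\sigma)=\Lambda^2M(\Lambda)$ and $F(\sigma)=\int_\sigma^\infty J$. In particular $J$ is nonincreasing. The goal is to compare $D_y$ with $F(\tau)$. Below, $O(\eta)$ has an absolute constant, and the $o(\cdot)$ terms depend only on $\eta,p,\Omega,\tau$.

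\emph{Step 1: the half from $\alpha=\frac12$ to $\alpha=0$.} The density of $y_{\alpha,\sigma}$ is a mixture of Gaussians of variance $\sigma-\Omega$. Hence $\ell_{\alpha,\sigma}(\cdot)+\|\cdot\|^2/(\sigma-\Omega)$ is convex. Since $F(\beta,\sigma)\ge\frac1n\E\ell_{\alpha,\sigma}(y_{\beta,\sigma})$,
\[
F(\beta,\sigma)\ge F(\alpha,\sigma)+2(\beta-\alpha)\chi(\alpha,\sigma)-\frac{(\beta-\alpha)^2\rho}{\sigma-\Omega}.
\]
Take $(\alpha,\beta)=(0,\frac12)$, and then add the case $(\frac12,0)$ to it:
\begin{equation}\label{eq:half}
F(\tfrac12,\sigma)\ge F(\sigma)+\chi(\sigma)-\frac{\rho}{4(\sigma-\Omega)},\qquad
\chi(\tfrac12,\sigma)\ge\chi(\sigma)-\frac{\rho}{2(\sigma-\Omega)}.
\end{equation}
The function $f(z)=\E\nabla\ell_{0,\sigma}(x+z)$ satisfies $\E f(g+g')=0$, because $x$ has mean zero. By independence, $n\chi(\sigma)=\operatorname{Re}\E\langle v,\E[f(g+g')|g]\rangle$. Fact \ref{fact}.3 gives
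\begin{equation}\label{eq:chi}
|\chi(\sigma)|\le\sqrt{\Omega J(\sigma)\rho/\sigma}\le\frac{\eta\rho}\sigma+bJ(\sigma),\qquad b:=\frac{\Omega}{4\eta}=o(\tau).
\end{equation}

\emph{Step 2: the half from $\alpha=1$ to $\alpha=\frac12$.} Let $\sigma_0=(1-2\eta)\tau$, $\sigma_1=(1-\eta)\tau$ and $\sigma_2=\tau/\eta$. Take $\sigma\in[\sigma_0,\sigma_1]$, and put $t=\sigma-\Omega$ and $\lambda=K/(K+t)$.

Compare the law of $(y,y_{\alpha,\sigma})$ with the law of $(y^*,y^*+g')$, where $y^*\sim\CN(0,KI)$, and expand the divergence by the chain rule in both orders. Since $y_{\alpha,\sigma}=y-(1-\alpha)v+g'$, convexity bounds the conditional divergence given $y$ by $n(1-\alpha)^2\rho/t$. Fact \ref{fact}.1 bounds the other conditional divergence from below. Thus
\begin{equation}\label{eq:chain}
D_y\ge F(\alpha,\sigma)+X_\alpha-\frac{(1-\alpha)^2\rho}{t},\qquad
X_\alpha=\frac{\E\|\E[y|y_{\alpha,\sigma}]-\lambda y_{\alpha,\sigma}\|^2}{n\lambda t}.
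\end{equation}
For $\alpha=\frac12$, differentiating the density of $y_{1/2,\sigma}$ gives
\[
\E[y|y_{1/2,\sigma}]-\lambda y_{1/2,\sigma}=\tfrac12\E[v|y_{1/2,\sigma}]+t\nabla\ell_{1/2,\sigma}.
\]
Realize $y_{1/2,\sigma_2}$ by adding further noise to $y_{1/2,\sigma}$. The conditional expectation of $\nabla\ell_{1/2,\sigma}$ given $y_{1/2,\sigma_2}$ is $k\nabla\ell_{1/2,\sigma_2}$, where $k=(p+\sigma_2)/(p+\sigma)$. Apply Jensen's inequality, expand the square, and use $F(\frac12,\sigma_2)\le(p+\sigma_2)J(\frac12,\sigma_2)$ from Fact \ref{fact}.1:
\[
X_{1/2}\ge\frac{tk^2J(\frac12,\sigma_2)+k\chi(\frac12,\sigma_2)}{\lambda}\ge\frac tKF(\tfrac12,\sigma_2)+\frac{p+\sigma_2}K\chi(\tfrac12,\sigma_2).
\]
Now apply (\ref{eq:half}) and (\ref{eq:chi}) at $\sigma_2$. We have $J(\sigma_2)\le J(\tau)$, $F(\sigma_2)\ge F(\tau)-\sigma_2J(\tau)$, $t\sigma_2/K=o(\tau)$ and $(p+\sigma_2)/K\to1$. The result is
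\begin{equation}\label{eq:X}
X_{1/2}\ge(1-O(\eta))\frac\tau pF(\tau)-o(\tau)J(\tau)-O(\eta)\frac\rho\tau .
\end{equation}

\emph{Step 3: the choice of $\sigma$.} Combining (\ref{eq:half})--(\ref{eq:X}), for every $\sigma\in[\sigma_0,\sigma_1]$,
\begin{equation}\label{eq:pre}
D_y\ge F(\sigma)-bJ(\sigma)+(1-O(\eta))\frac\tau pF(\tau)-o(\tau)J(\tau)-\Big(\frac12+O(\eta)\Big)\frac\rho\tau .
\end{equation}
Average over $\sigma$ with weight proportional to $e^{\sigma/b}$. Since $F'=-J$, the average of $F-bJ$ is
\[
\frac{F(\sigma_1)-\zeta F(\sigma_0)}{1-\zeta}\ge F(\sigma_1)-2\zeta F(\sigma_0),\qquad\zeta=e^{-4\eta^2\tau/\Omega}=o(\tau/p).
\]
By (\ref{eq:chain}) with $\alpha=0$, we have $F(\sigma_0)\le D_y+\rho/(\sigma_0-\Omega)$. Also $F(\sigma_1)\ge F(\tau)+\eta\tau J(\tau)$, which absorbs the term $o(\tau)J(\tau)$ in (\ref{eq:pre}). Therefore
\[
(1+2\zeta)D_y\ge\Big(1+(1-O(\eta))\frac\tau p\Big)F(\tau)-\Big(\frac12+O(\eta)\Big)\frac\rho\tau .
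\]
Dividing by $1+2\zeta$ and inserting the bound on $\rho$ proves the lemma.

\subsection{Proof of Theorem \ref{thm:two}}\label{app:two}
Take any split $p_1+p_2=2P$, so that $\Omega_1=1+ap_2$ and $\Omega_2=1+ap_1$. With $\nu_l=\Omega_lK_l$, (\ref{eq:dual}) gives $\hS_l=p_l$, $\hO_l=\Omega_l$ and $\Theta_l=0$. So every split is a polite water-filling input.

For part 1, we show that every split maximizes $\nu_1r_1+\nu_2r_2$ over $\cC(2P)$. The rate pairs of the splits form a continuous curve joining the two single-user capacity points. It then follows that $\cC(2P)$ is the region under this curve. The equal split gives the sum capacity, and it also meets the individual constraints.

Suppose first that $a^3p_1p_2\le1/2$. Take $\theta_1=aK_1/\Omega_2$ and $\theta_2=aK_2/\Omega_1$. For small $a$ these lie in $(0,1)$, and (\ref{eq:C2}) holds with equality. Condition (\ref{eq:C1}) reads $a\Omega_1(1+\Omega_2)\le1$ and $a\Omega_2(1+\Omega_1)\le1$. Both left sides equal $a^3p_1p_2+O(\sqrt a)$, so Theorem \ref{thm:test} applies.

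Otherwise $p_1,p_2\ge P/8$ and $P$ has order $a^{-3/2}$. Then $\Omega_1$ and $\Omega_2$ have order $a^{-1/2}$. With $\tau=1/a$, the hypotheses of Lemma \ref{lem:mid} hold uniformly as $a\to0$. The interference plus noise at receiver 2 is a scaled copy of $x_1+g_\tau$, so $d_2^-=D(x_1+g_\tau\|p_1+\tau)$. The lemma gives
\[
d_1^+\ge\Big(1+\frac{1-C\eta}{ap_1}\Big)d_2^--\Big(\frac12+C\eta\Big)a\Omega_1d_1^-,
\]
and likewise with the indices exchanged. In the resulting lower bound on the sum in (\ref{eq:goal}), the coefficient of $d_2^-$ is
\[
\nu_1-\nu_2+(1-C\eta)\frac{\nu_1}{ap_1}-\Big(\frac12+C\eta\Big)a\Omega_2\nu_2 .
\]
Here $\nu_l=(1+o(1))ap_1p_2$ and $\nu_1-\nu_2=p_1-p_2+\Omega_1^2-\Omega_2^2=p_1-p_2+o(P)$. So the coefficient equals
\[
p_1\Big(1-\frac{a^3p_1p_2}2\Big)+O(\eta)P+o(P).
\]
Since $a^3p_1p_2\le c<2$, it is positive once $\eta$ and then $a$ are small enough. The same holds for the coefficient of $d_1^-$. This proves (\ref{eq:goal}).

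For part 2, start from the equal split, with common values $\Omega$, $K$ and $\nu=\Omega K$. During a fraction $\xi$ of the time, let the two users take turns transmitting alone with power $\nu-1$. Lower the power in the remaining time so that each user keeps average power $P$. The derivative of the sum rate at $\xi=0$ is
\[
\log\nu-2\log\frac K\Omega-\frac{\nu-1-2P}\nu=\log\frac{\Omega^3}K-1+\frac{1+2P}\nu ,
\]
which tends to $\log c-1>0$ as $a\to0$. By symmetry both rates increase. The equal split is a Pareto point of $\cR_\Phi(2P)$, because scaling the powers up raises both rates and shifting power between the users lowers one of them. Hence $\cC(2P)\ne\cR_\Phi(2P)$.

\begin{thebibliography}{99}
\bibitem{LLXL} A. Liu, Y. Liu, H. Xiang, and W. Luo, ``Duality, polite water-filling, and optimization for MIMO B-MAC interference networks and iTree networks,'' arXiv:1004.2484, 2010.
\bibitem{LLXL2} A. Liu, Y. Liu, H. Xiang, and W. Luo, ``MIMO B-MAC interference network optimization under rate constraints by polite water-filling and duality,'' \emph{IEEE Trans. Signal Process.}, vol. 59, no. 1, 2011.
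\bibitem{ChenYou} L. Chen and S. You, ``The weighted sum rate maximization in MIMO interference networks: The minimax Lagrangian duality and algorithm,'' arXiv:1309.4034, 2013.
\bibitem{SKC} X. Shang, G. Kramer, and B. Chen, ``A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{MK} A. S. Motahari and A. K. Khandani, ``Capacity bounds for the Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{AV} V. S. Annapureddy and V. V. Veeravalli, ``Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{SKC2} X. Shang, G. Kramer, and B. Chen, ``New outer bounds on the capacity region of Gaussian interference channels,'' arXiv:0801.2185, 2008.
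\bibitem{AV2} V. S. Annapureddy and V. V. Veeravalli, ``Sum capacity of MIMO interference channels in the low interference regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{SP} X. Shang and H. V. Poor, ``Noisy-interference sum-rate capacity for vector Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{Qu} X. Qu, L. Fan, J. Chen, J. Wang, and Z. Dong, ``Local stability of treating interference as noise: An explicit sum-capacity guarantee,'' arXiv:2611.35489, 2026.
\bibitem{TJ} S. Tan and S. A. Jafar, ``An exact universal noisy-interference region in reduced parameters for the two-user Gaussian interference channel,'' arXiv:2612.33640, 2026.
\bibitem{Jafar} S. A. Jafar, ``Treating interference as noise beyond the quarter disk in the two-user Gaussian interference channel,'' Zenodo preprint, as cited in \cite{TJ}.
\bibitem{Geng} C. Geng, N. Naderializadeh, A. S. Avestimehr, and S. A. Jafar, ``On the optimality of treating interference as noise,'' arXiv:1305.4610, 2013.
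\bibitem{Joudeh} H. Joudeh, X. Yi, B. Clerckx, and G. Caire, ``On the optimality of treating inter-cell interference as noise: Downlink cellular networks and uplink-downlink duality,'' arXiv:1909.12275, 2019.
\bibitem{LiuErkip} Y. Liu and E. Erkip, ``Capacity and rate regions of a class of broadcast interference channels,'' arXiv:1508.00169, 2015.
\bibitem{Wyd} R. Wydaeghe, ``A counterexample to the conjectured optimality of Gaussian Han--Kobayashi coding,'' arXiv:2612.24778, 2026.
\bibitem{Gross} L. Gross, ``Logarithmic Sobolev inequalities,'' \emph{Amer. J. Math.}, vol. 97, 1975.
\bibitem{Tal} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol. 6, 1996.
\bibitem{HCJ} C. Huang, V. R. Cadambe, and S. A. Jafar, ``Interference alignment and the generalized degrees of freedom of the X channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
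\bibitem{Lehec} J. Lehec, ``Representation formula for the entropy and functional inequalities,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol. 49, 2013.
\bibitem{WSS} H. Weingarten, Y. Steinberg, and S. Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{Gher} S. Gherekhloo, C. Di, A. Chaaban, and A. Sezgin, ``Sub-optimality of treating interference as noise in the cellular uplink with weak interference,'' arXiv:1401.8265, 2014.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' arXiv:1504.04419, 2015.
\end{thebibliography}
\end{document}
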